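\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}

\begin{document}

\begin{center}
{\Large\bf de Sitter vacua from an anomalous $U(1)$\\[2pt] without threshold cancellations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that one gauged shift symmetry and a superpotential of KKLT type yield
metastable de Sitter vacua for every cubic no-scale K\"ahler potential with at
least two moduli, and for every linear gauge kinetic function, including the
tree-level one. For a suitable gauging the vacuum lies arbitrarily close to any
given point of moduli space, all moduli are massive, and the instanton actions
are arbitrarily large. Stability is proved analytically. With a suitable gauge
kinetic function the result extends to all homogeneous no-scale models. The
vacua of this kind known from six-dimensional supergravity are a special case.
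They need a negative threshold correction, which we show must cancel more than
half of the tree-level gauge kinetic function. The new vacua need no such
cancellation.
\end{abstract}

\section{Introduction}

The expansion of the universe is accelerating \cite{Perlmutter}, as it would in
a vacuum of small positive energy. Such vacua are hard to obtain in the
supergravity theories that descend from string theory. In the scenario of
Kachru, Kallosh, Linde and Trivedi (KKLT) \cite{KKLT}, a constant and
nonperturbative exponentials in the superpotential fix the moduli in anti-de
Sitter space, and the positive energy has to come from another source. The
$D$-term of a gauged shift symmetry is an economical candidate \cite{BKQ}.
However, gauge invariance makes it proportional to the $F$-terms, so it cannot
lift a supersymmetric vacuum \cite{Choi}. Ways around this obstruction include
expectation values of charged matter \cite{matter}, a gauged R-symmetry
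\cite{Rsym}, corrections to the K\"ahler potential \cite{PW} and T-branes
\cite{Tbrane}.

If one keeps only the moduli and their no-scale K\"ahler potential, $F$-terms
are often not enough. For the $STU$ model and for K3 fibrations no
superpotential gives a metastable de Sitter vacuum \cite{Covi}. The necessary
conditions for metastability are weakened by a vector multiplet with mass close
to the gravitino mass \cite{GRS}, and a gauged shift symmetry can produce an
exactly flat potential with $F$- and $D$-term breaking \cite{DZ}.

The work closest to ours is that of Buchmuller, Dierigl, Ruehle and Schweizer
\cite{BDRS1,BDRS2}. They obtained de Sitter vacua in the $STU$ model that
describes six-dimensional supergravity with flux. Their construction uses two
Fayet-Iliopoulos (FI) terms of opposite sign and a gauge kinetic function
$h_SS+h_TT$ with $h_T<0$, a sign which they found to be necessary. The masses
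were evaluated numerically for sample parameters.

In this Letter we remove the need for a negative threshold correction and the
restriction to the $STU$ model. For large instanton actions we reduce the vacuum
problem to the minimization of one function of one variable. We then show that
a stable solution exists for any cubic volume form, any number $n\geq2$ of
moduli and any linear gauge kinetic function. The same criterion proves the
stability of the vacua of \cite{BDRS1,BDRS2} at large instanton actions. We also
give an exact example with a tree-level gauge coupling. All results concern the
classical potential of four-dimensional supergravity with freely adjustable
superpotential parameters. We do not construct a compactification.

\section{Conditions for de Sitter vacua}
\label{sec:cond}

Consider $\mathcal N=1$ supergravity with $n$ chiral multiplets $T^i$ and one
vector multiplet, in Planck units. The K\"ahler potential is a smooth function
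$K(t)$ of $t^i=T^i+\overline T{}^i$ with positive definite metric $K_{ij}$. The
vector gauges a shift symmetry with constant Killing vector $X^i=i\xi^i$, where
$\xi$ is real. The gauge kinetic function is linear,
\begin{equation}
H=h_iT^i\,,\qquad h=\mathrm{Re}\,H=\tfrac12h_it^i>0\,.
\end{equation}
There are $n-1$ independent gauge invariant combinations $Z_r=c_{ri}T^i$, with
real coefficients obeying $c_{ri}\xi^i=0$. The superpotential contains one
exponential for each of them,
\begin{equation}\label{W}
W=W_0+\sum_{r=1}^{n-1}W_r\,e^{-a_rZ_r}\,,
\end{equation}
with real $W_0$, $W_r$ and $a_r>0$. We call $a_r\mathrm{Re}\,Z_r$ the instanton
actions. The scalar potential is
\begin{equation}\label{V}
V=e^K\big(K^{ij}D_iW\,\overline{D_jW}-3|W|^2\big)+\frac{g^2D^2}{2h}\,,
\qquad D=-\xi^iK_i\,.
\end{equation}
The axion along $\xi$ is absorbed by the vector, which leaves $2n-1$ real
scalars.

Complexified gauge transformations move the moduli along the lines
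$t+\lambda\xi$, on which all $Z_r$ are constant. We call these lines orbits and
denote $\xi^i\partial/\partial t^i$ by a prime, so that $D=-K'$. The shift of
$H$ cancels the $U(1)^3$ anomaly. We measure it by
\begin{equation}\label{alpha}
\alpha=\frac{3h'}{Dh}\,,
\end{equation}
which does not depend on the normalization or sign of $\xi$.

There is a reason to look for vacua with $\alpha>0$. A matter field of charge
$q$ scales as $\phi\to e^{-q\lambda/2}\phi$ along an orbit and adds $q|\phi|^2$
to $D$. The $D$-term holds it at the origin if $qD>0$. The anomaly of this
rescaling \cite{KL} is compensated when $h'$ has the sign of $\sum q^3$. Matter
that is stabilized by the $D$-term therefore calls for $\alpha>0$. This is the
familiar relation between the FI term and the trace of the charges \cite{DSW}.
The derivations below do not depend on it.

Like Ref.~\cite{BDRS1}, we prescribe the position of the vacuum and solve for
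the superpotential. Fix a point $t_*$ with vanishing axions, at which the $Z_r$
take values $Z_r^*>0$. Choose nonzero real numbers $w_r^*$ and set
\begin{equation}\label{Wr}
W_r=-\frac{w_r^*}{a_r}\,e^{a_rZ_r^*}\,.
\end{equation}
The key step is to use the derivatives $w_r=\partial W/\partial Z_r$ as complex
coordinates in place of the $Z_r$. With $\epsilon_r=1/a_r$ one has exactly
\begin{equation}\label{coord}
Z_r=Z_r^*-\epsilon_r\log\frac{w_r}{w_r^*}\,,\qquad
W=W_0-\sum_r\epsilon_rw_r\,,\qquad
\partial_iW=\sum_rw_rc_{ri}\,.
\end{equation}
The remaining coordinate $\lambda$ is defined by
$t=t_*+\lambda\xi+\sum_r2\,\mathrm{Re}(Z_r-Z_r^*)\,e_r$, where the $e_r$ are
fixed vectors with $c_{ri}e_s^i=\delta_{rs}$. By Eq.~\eqref{coord}, $V$ is a
smooth function of $(\lambda,w,W_0,\epsilon)$ near $\lambda=0$, $w=w^*$,
\emph{including} $\epsilon=0$.

At $\epsilon=0$ the moduli lie on the orbit through $t_*$, and $W=W_0$. The
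covector $D_iW$ splits into two parts,
\begin{equation}
D_iW=W_0\frac{K'}{K''}K_{ij}\xi^j+\sum_r(w_r-\hat w_r)\,c_{ri}\,,
\end{equation}
which are orthogonal with respect to $K^{ij}$. The real functions
$\hat w_r(\lambda)$ are defined by
\begin{equation}\label{what}
\sum_r\hat w_rc_{ri}=W_0\,\omega_i\,,\qquad
\omega_i=\frac{K'}{K''}K_{ij}\xi^j-K_i\,.
\end{equation}
This has a unique solution because $\omega_i\xi^i=0$. The potential becomes
\begin{equation}\label{V0}
V\big|_{\epsilon=0}=e^K\sum_{r,s}G_{rs}\,(w_r-\hat w_r)(\overline w_s-\hat w_s)
+V_{\rm eff}(\lambda)\,,
\end{equation}
where $G_{rs}=K^{ij}c_{ri}c_{sj}$ is positive definite and
\begin{equation}\label{Veff}
V_{\rm eff}=\frac{g^2K'^2}{2h}-e^KP\,W_0^2\,,\qquad P=3-\frac{K'^2}{K''}\,.
\end{equation}
For $P>0$ we can write
\begin{equation}\label{f}
V_{\rm eff}=e^KP\,(f-W_0^2)\,,\qquad f=\frac{g^2e^{-K}K'^2}{2hP}\,.
\end{equation}
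The function $f$ does not involve the superpotential.

Suppose now that at $t_*$
\begin{equation}\label{cond}
D\neq0\,,\qquad P>0\,,\qquad f'=0\,,\qquad f''>0\,,
\end{equation}
and that all components of $\omega$ in the basis $c_r$ are nonzero. Choose
$W_0^2=f(t_*)$ and $w_r^*=\hat w_r(0)$. Then the potential \eqref{V0} has a
minimum at $(\lambda,w)=(0,w^*)$, with zero energy and positive definite
Hessian. To continue it to $\epsilon\neq0$, keep $w^*$ fixed and regard
\begin{equation}\label{eom}
\partial_\lambda V=0\,,\qquad\partial_{w_r}V=0\,,\qquad V=\Lambda
\end{equation}
as equations for $(\lambda,w,W_0)$ with parameters $(\epsilon,\Lambda)$. At
$\epsilon=\Lambda=0$ their Jacobian is block triangular. Its diagonal blocks
are the Hessian and $\partial V/\partial W_0=-2e^KPW_0\neq0$. By the implicit
function theorem a solution exists for all small $\epsilon$ and $\Lambda$, and
by continuity its Hessian remains positive definite. We conclude:

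\begin{quote}\itshape
If the conditions \eqref{cond} hold at $t_*$ and no $\hat w_r$ vanishes there,
then for all sufficiently large $a_r$ and all sufficiently small
$\Lambda\geq0$ there are real $W_0$ and $W_r$ for which the full potential
\eqref{V} has a minimum with $V=\Lambda$ and $2n-1$ massive scalars. The minimum
tends to $t_*$ as $a_r\to\infty$ and $\Lambda\to0$.
\end{quote}

The conditions are also necessary in this regime, apart from the marginal case
$f''=0$. Take a sequence of Minkowski minima with $a_r\to\infty$ for which $t$,
$W_0$ and $w_r$ converge, with $h>0$, $D\neq0$ and $w_r\neq0$ in the limit. The
limit is a stationary point of \eqref{V0} with zero energy and nonnegative
Hessian. Hence $w=\hat w$, $P>0$, $f'=0$ and $f''\geq0$.

The use of large superpotential masses to freeze all directions but one is
familiar from pure $F$-term breaking \cite{Covi}, and one-field potentials of
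the form \eqref{Veff} appear in \cite{PW,DZ}. In \cite{PW} quantum corrections
to $K$ are needed to make $P$ nonzero. Here $P$ is already positive for an
exact no-scale K\"ahler potential, because the orbit need not point along the
overall volume.

Supersymmetry is broken by both $F$- and $D$-terms. Since
$\delta Z_r=-\epsilon_r\delta w_r/w_r$, the kinetic term in the coordinates
$(\lambda,w)$ tends to $\tfrac14K''(\partial\lambda)^2$ as $\epsilon\to0$. Thus
$2n-2$ scalar masses grow without bound. For $\Lambda=0$ the masses of the
gravitino, the vector and the remaining scalar tend to
\begin{equation}\label{masses}
m_{3/2}^2=e^KW_0^2=\frac{g^2D^2}{2hP}\,,\qquad
m_V^2=\frac{2g^2K''}{h}\,,\qquad
m_\lambda^2=\frac{2V_{\rm eff}''}{K''}\,.
\end{equation}
Charged matter that does not appear in $W$ can be added as in \cite{BDRS1}. At
$\phi=0$ it does not mix with the moduli, and its squared mass is
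$g^2qD/h+\mathcal O(m_{3/2}^2)$. By Eq.~\eqref{masses} this is positive if
$qD>0$ and $|D/q|$ is small enough.

\section{Vacua of no-scale models}
\label{sec:noscale}

We now solve the conditions \eqref{cond} for
\begin{equation}
K=-\log Y(t)\,,\qquad Y\ \text{homogeneous of degree three}\,.
\end{equation}
Homogeneity gives $t^iK_i=-3$ and $K_{ij}t^j=-K_i$. For $n=1$ the
superpotential is constant and $V\propto t^{-3}$ has no minimum, so we take
$n\geq2$.

Fix a point $t$ and a vector $v$ with $K_iv^i=0$ and $K_{ij}v^iv^j=6$. Define
$b$ and $\nu$ by
\begin{equation}
\frac{Y(t+\mu v)}{Y(t)}=1-3\mu^2+2b\mu^3-\nu\mu^4+\mathcal O(\mu^5)\,.
\end{equation}
For a cubic polynomial, $\nu=0$. The normalization of $\xi$ only rescales
$f(t)$, and $\xi\propto t$ gives $P=0$. Every relevant Killing vector can
therefore be written, for some $v$, as
\begin{equation}\label{xi}
\xi=t+\kappa v\,,\qquad\kappa>0\,.
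\end{equation}
With $k=\kappa^2$ and $\beta=b\kappa$ one finds
\begin{equation}
D=3\,,\qquad K''=3(1+2k)\,,\qquad P=\frac{6k}{1+2k}\,,\qquad\alpha=\frac{h'}{h}\,.
\end{equation}
The first two conditions in \eqref{cond} are thus automatic. Moreover,
$\omega_it^i=P$, so $\omega\neq0$. All $\hat w_r$ are then nonzero for a generic
basis $c_r$, and the signs of the $c_r$ can be chosen such that $Z_r^*>0$.

Let $y(\lambda)=Y(t+\lambda\xi)/Y(t)$. In terms of $y$, Eq.~\eqref{f} reads
\begin{equation}
f\propto\frac{y'^2\,(y'^2-yy'')}{h\,y\,(2y'^2-3yy'')}\,.
\end{equation}
Homogeneity gives
\begin{equation}
y=1+3\lambda+3(1-k)\lambda^2+(1-3k+2\beta k)\lambda^3-\nu k^2\lambda^4
+\mathcal O(\lambda^5)\,.
\end{equation}
Up to terms of order $\lambda^3$, the other factors are
\begin{equation}
\begin{aligned}
y'&=3\big[1+2(1-k)\lambda+(1-3k+2\beta k)\lambda^2\big]\,,\\
y'^2-yy''&=3\big[1+2k+4(1-\beta k)\lambda+\big(6(1-k)^2+4\nu k^2\big)\lambda^2\big]\,,\\
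2y'^2-3yy''&=18k\big[1+2(1-\beta)\lambda+(1+k-2\beta+2\nu k)\lambda^2\big]\,,\\
h&\propto1+\alpha\lambda\,.
\end{aligned}
\end{equation}
Adding the logarithmic derivatives at $\lambda=0$, one finds that $f'=0$ is
equivalent to
\begin{equation}\label{stat}
(1+2k)\,\alpha=3+2\beta-6k-8k^2\,.
\end{equation}
The second logarithmic derivatives add up to
\begin{equation}
\begin{aligned}
(\log f)''={}&\alpha^2+1+8k-8k^2+8\beta k-4\beta+4\beta^2\\
&+\frac{12(1-k)^2-4\nu k}{1+2k}-\frac{16(1-\beta k)^2}{(1+2k)^2}\,.
\end{aligned}
\end{equation}
After eliminating $\alpha$ by Eq.~\eqref{stat}, this becomes
$2(N-2\nu k)/(1+2k)$, with
\begin{equation}\label{N}
N=4\beta^2+4\beta\,(1-2k+2k^2)+3-18k+26k^2+8k^3\,.
\end{equation}
The conditions \eqref{cond} have been reduced to Eq.~\eqref{stat} and the
inequality
\begin{equation}\label{stab}
N>2\nu k\,.
\end{equation}
The light masses \eqref{masses} are
\begin{equation}
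m_V^2=8k\,m_{3/2}^2\,,\qquad m_\lambda^2=\frac{N-2\nu k}{(1+2k)^3}\,m_V^2\,.
\end{equation}
As a check, the flat potential of \cite{DZ} corresponds to $k=\tfrac14$,
$\beta=-\tfrac12$, $\alpha=\nu=0$. These values solve Eq.~\eqref{stat} and give
$N=0$ and $m_V^2=2m_{3/2}^2$, as found there.

We need the sign of $N$ in two cases. If $\beta\geq0$, then
\begin{equation}\label{betapos}
N\geq3-18k+26k^2+8k^3
=\tfrac k2(4k-1)^2+\big(30k^2-\tfrac{37}{2}k+3\big)>0\,,
\end{equation}
since the last bracket has negative discriminant.

The second case is $\alpha\geq1$, with $\beta$ of either sign. Completing the
square in $\beta$ and using Eq.~\eqref{stat} gives
\begin{equation}
\begin{aligned}
N&=\big[(1+2k)\alpha-2+4k+10k^2\big]^2+N_0(k)\,,\\
N_0(k)&=2-14k+18k^2+16k^3-4k^4\,.
\end{aligned}
\end{equation}
On the interval $0\leq k\leq\tfrac15$ the polynomial $N_0$ is decreasing, and
$N_0(\tfrac15)=\tfrac{26}{625}$. Hence $N>0$ there. For $k\geq\tfrac15$ the
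square bracket is at least $10k^2+6k-1>0$, and $136k^3\geq27k^2$. Therefore
\begin{equation}\label{alphapos}
N\geq96k^4+136k^3+34k^2-26k+3\geq61k^2-26k+3>0\,,
\end{equation}
again by the sign of the discriminant. For cubic $Y$, \emph{every} solution of
Eq.~\eqref{stat} with $\beta\geq0$ or $\alpha\geq1$ is thus stable.

It remains to solve Eq.~\eqref{stat} for a given gauge kinetic function. From
Eq.~\eqref{xi} we have $\alpha=1+\eta\kappa$, where $\eta=h_iv^i/h_jt^j$.
Replacing $v$ by $-v$ if necessary, we can assume $\eta\geq0$.
Eq.~\eqref{stat} is then the quartic equation
\begin{equation}\label{quartic}
8\kappa^4+2\eta\kappa^3+8\kappa^2+(\eta-2b)\kappa-2=0\,.
\end{equation}
Its coefficients change sign exactly once, so it has exactly one positive root.
This root has $\alpha\geq1$ and is therefore stable. Together with
Section~\ref{sec:cond}, this proves our main result:

\begin{quote}\itshape
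Let $Y$ be any homogeneous cubic polynomial in $n\geq2$ moduli, $t_*$ any point
at which $Y>0$ and the K\"ahler metric is positive definite, and $H$ any linear
gauge kinetic function with $h(t_*)>0$. Then there is a gauged shift symmetry
with $\alpha\geq1$ at $t_*$ that has the following property. For generic
invariants $Z_r$ with $Z_r^*>0$, all sufficiently large $a_r$ and all
sufficiently small $\Lambda\geq0$, the coefficients in \eqref{W} can be chosen
such that $V$ has a minimum with $V=\Lambda$ and no massless scalar. The minimum
tends to $t_*$ as $a_r\to\infty$ and $\Lambda\to0$.
\end{quote}

The minima are nondegenerate, so they survive small changes of $K$, $H$, $\xi$
and $c_r$, with $W_0$ readjusted to keep $V=\Lambda$. In particular, $\xi$ and
the $c_r$ can be taken proportional to integer vectors. The rescaling
$T\to\sigma T$, $a_r\to a_r/\sigma$ multiplies $V$ by $\sigma^{-3}$. Large
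instanton actions can therefore also be reached at fixed $a_r$, by going to
large volume and weak gauge coupling, where $D$ is small.

Two extensions follow from the same formulae. The first concerns functions $Y$
that are not polynomial, such as the squared volume of a type IIB orientifold.
Whatever the values of $b$ and $\nu$, one has $N-2\nu k\to3$ as $\kappa\to0$,
while Eq.~\eqref{stat} gives $\alpha\to3$. For small $\kappa$ the inequality
\eqref{stab} thus holds, and Eq.~\eqref{stat} is solved by any $H$ with $h>0$
and $\eta=(\alpha-1)/\kappa$. Hence stable vacua with $\alpha>0$ exist near
every point of every homogeneous no-scale model with $n\geq2$. In this case $H$
has to be chosen together with $\xi$.

The second extension adds a neutral dilaton to a cubic model,
$K=-\log(S+\overline S)-\log Y$, as in heterotic Calabi-Yau compactifications.
The dilaton is one more invariant $Z_r$. It changes $K$ by a constant on each
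orbit, so Eqs.~\eqref{stat} and \eqref{N} still apply. Now
$\alpha=\alpha_0+\eta\kappa$, where $\alpha_0$ is the fraction of $h$ that comes
from the K\"ahler moduli. Assume $\alpha_0<3$, which includes all small
threshold corrections, and choose the sign of $v$ such that $b\geq0$. The
difference of the left and right sides of Eq.~\eqref{stat} is negative at
$\kappa=0$ and positive for large $\kappa$. So there is a positive root, and it
is stable by \eqref{betapos}. The sign of $\alpha$ here depends on the
threshold corrections.

\section{Examples}

We illustrate the results in the $STU$ model, $K=-\log(stu)$, for which
\begin{equation}\label{STU}
stu\,V=\sum_i\Big((t^i)^2|\partial_iW|^2
-2t^i\,\mathrm{Re}\big(\partial_iW\,\overline W\big)\Big)
+stu\,\frac{g^2D^2}{2h}\,.
\end{equation}
Let $\hat\xi_i=\xi^i/t^i$, normalized such that $\sum_i\hat\xi_i=3$. Then
\begin{equation}\label{dict}
6k=\sum_i(\hat\xi_i-1)^2\,,\qquad2\beta k=\prod_i(\hat\xi_i-1)\,,\qquad
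t^i\omega_i=1-\frac{\hat\xi_i}{1+2k}\,,
\end{equation}
with no sum in the last equation.

We begin with the model of \cite{BDRS1,BDRS2}. It has $\xi=(-\xi_S,\xi_T,0)$
with $\xi_S,\xi_T>0$, and $H=h_SS+h_TT$ with $h_S>0$. The invariants are
$Z=\xi_TS+\xi_ST$ and $U$. Set $s_1=\xi_Ts$ and $t_1=\xi_St$, so that $D>0$
means $s_1>t_1$. For an \emph{arbitrary} superpotential $W(Z,U)$,
\begin{equation}
stu\,V=(s_1^2+t_1^2)\,|\partial_ZW|^2+C
+\frac{g^2\xi_S\xi_Tu}{2}\,\frac{(s_1-t_1)^2}{s_1t_1h}\,,
\end{equation}
where $C$ is constant on each orbit. Consider a stationary point with $D>0$ and
$V\geq0$, and increase $s_1$ along the orbit, so that $s_1+t_1$ is fixed. Since
$stu$ decreases, the derivative of the left side is not positive. The
derivative of the first term on the right is not negative. Hence the last term
cannot have a positive derivative,
\begin{equation}
\frac{(s_1+t_1)^2}{s_1t_1(s_1-t_1)}\leq
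\frac{h_Ss/s_1-h_Tt/t_1}{h_Ss+h_Tt}\,.
\end{equation}
The right side is the logarithmic derivative of $h$ in the direction of $-\xi$,
so $\alpha<0$. Rearranging gives
\begin{equation}\label{bound}
-\frac{h_Tt}{h_Ss}\geq\frac{s_1^2+s_1t_1+2t_1^2}{2s_1^2+s_1t_1+t_1^2}>\frac12\,.
\end{equation}
This sharpens the condition $h_T<0$ of \cite{BDRS1,BDRS2}. For this gauging, no
superpotential gives such a vacuum unless the one-loop term cancels more than
half of the tree-level term.

Our criterion also proves that these vacua are stable at large instanton
actions. Here $\hat\xi=(-\delta,3+\delta,0)$ with $\delta>0$. Eq.~\eqref{dict}
gives $\beta>0$, so every stationary point of $f$ is a nondegenerate minimum.
Suppose that $h<0$ on the line $D=0$. The physical part of an orbit then runs
from $t=0$ to $h=0$, and $f$ diverges at both ends. Thus $f$ has exactly one
stationary point on each orbit. Both $\omega_S$ and $\omega_U$ are nonzero, so
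Section~\ref{sec:cond} applies to the superpotential
$W_0+W_1e^{-a_1Z}+W_2e^{-a_2U}$ of \cite{BDRS2}.

Our second example has the tree-level gauge kinetic function and can be solved
exactly at finite instanton action. Take
\begin{equation}
H=2S\,,\qquad\xi=\xi_0\,(1,1,1)\,,\qquad Z_1=T-S\,,\qquad Z_2=U-S\,.
\end{equation}
By rescaling the moduli, this covers every Killing vector whose three entries
have the same sign. Neither $h$ nor $D$ vanishes anywhere in moduli space. We
measure $W$ in units of $g\xi_0/\sqrt2$ and $V$ in units of $g^2\xi_0^2/2$. With
$z_r=2\,\mathrm{Re}\,Z_r$, Eq.~\eqref{STU} becomes
\begin{equation}\label{exV}
\begin{aligned}
stu\,V={}&s^2|w_1+w_2|^2+t^2|w_1|^2+u^2|w_2|^2
-2\,\mathrm{Re}\big[(z_1w_1+z_2w_2)\overline W\big]\\
&+tu\Big(\frac1s+\frac1t+\frac1u\Big)^2\,.
\end{aligned}
\end{equation}
We choose
\begin{equation}\label{par}
a_1=a_2=\frac{19}{3}\,,\qquad W_0=\frac{941}{152}\,,\qquad
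W_1=W_2=-\frac{3}{19}\,e^{19/3}\,.
\end{equation}
At $(s,t,u)=(1,3,3)$ with vanishing axions one has $w_1=w_2=1$ and $W=47/8$.
The terms in Eq.~\eqref{exV} add up to $4+9+9-47+25=0$. To expand around this
point, write
\begin{equation}
s=1+x\,,\qquad z_{1,2}=2+\zeta_+\pm\zeta_-\,,\qquad
a_{1,2}\,\mathrm{Im}\,Z_{1,2}=\varphi_+\pm\varphi_-\,,
\end{equation}
and let $\gamma=a_1/2=19/6$. The only linear term is
$(3\gamma-\tfrac{19}{2})\zeta_+$, and it vanishes. To second order,
\begin{equation}
\begin{aligned}
stu\,V={}&30x^2-(10+40\gamma)\,x\zeta_+
+\tfrac12\big(41\gamma^2+23\gamma-2\big)\zeta_+^2\\
&+\big(\tfrac{33}{2}\gamma^2+\tfrac72\gamma+\tfrac{13}{9}\big)\zeta_-^2
+\tfrac{941}{38}\,\varphi_+^2+\tfrac{693}{38}\,\varphi_-^2\,.
\end{aligned}
\end{equation}
The Hessian of the first line has determinant $860\gamma^2+580\gamma-220>0$.
This is therefore a Minkowski minimum with five massive scalars, $\alpha=9/5$
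and instanton actions $19/3$. Since $\partial V/\partial W_0=-8/9$, a small
decrease of $W_0$ turns it into a de Sitter minimum. The overall size of the
moduli can be changed by the rescaling of Section~\ref{sec:noscale}.

This example gives an independent check of Eq.~\eqref{quartic}. Requiring a
symmetric Minkowski extremum of \eqref{exV} at $(s,t,u)=(1,1+z,1+z)$ fixes the
instanton action to be
\begin{equation}
a_1Z_1=\frac{9+3z-z^2+z^3}{9+3z-z^2-z^3}\,,
\end{equation}
which equals $19/3$ at $z=2$ and diverges at $z\simeq2.21$. In the notation of
Section~\ref{sec:noscale} we have $v=(2s,-t,-u)$, $b=1$, $\eta=2$ and
$\kappa=z/(3+z)$. Eq.~\eqref{quartic} then reduces to $2\kappa^3+2\kappa-1=0$,
which is exactly the condition that the denominator vanishes.

The exponents in this example have coefficients of both signs, like the
moduli-mixing gaugino condensates of \cite{AHK}. Our last example shows that
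this is not essential. At $s=t=u$ take
\begin{equation}
\hat\xi=\Big(-\frac1{100},\,1,\,\frac{201}{100}\Big)\,,\qquad
Z_1=S+\frac{T}{100}\,,\qquad Z_2=S+\frac{U}{201}\,.
\end{equation}
Eq.~\eqref{dict} gives $\beta=0$ and $k=1.0201/3$, and both $\omega_T$ and
$\omega_U$ are nonzero. Eq.~\eqref{stat} requires $\alpha\simeq0.0207$. This is
realized by $H=S+h_TT$ with $h_T=(\alpha+0.01)/(1-\alpha)\simeq0.031$. By
\eqref{betapos} the resulting vacua are stable for large $a_1$ and $a_2$. All
threshold corrections are now small and positive, $\alpha$ is positive, and the
exponentials are suppressed throughout the moduli space.

\section{Discussion}

We have shown that a single gauged shift symmetry gives metastable de Sitter
vacua in every homogeneous no-scale model with at least two moduli. For cubic
volume forms the gauge kinetic function can be prescribed at will. This includes
the geometries for which $F$-terms alone are known to fail \cite{Covi}. The
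exponentials freeze the gauge invariant moduli. The last modulus is fixed by
the competition between the $D$-term and the negative $F$-term potential along
the complexified gauge orbit. No matter expectation values, gauged R-symmetry or
corrections to the K\"ahler potential are involved.

The vacua of \cite{BDRS1,BDRS2} are a branch of the same equations with
$\alpha<0$, and they are subject to the bound \eqref{bound}. We have not been
able to reconcile $\alpha<0$ with the positive matter charges of that model,
given the relation recalled in Section~\ref{sec:cond}. Ref.~\cite{BDRS2} notes
that its one-loop terms in $H$ and $D$ have yet to be confirmed by a direct
calculation. The new vacua have $\alpha>0$ and do not depend on this point.
They use a different gauging, however, and we have not derived them from six
dimensions.

Some limitations remain. We have proved local stability and have not computed
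lifetimes. The constant $W_0$ must be tuned to the value $\sqrt f$ set by the
gauging. As in the KKLT scenario, large instanton actions need $|W_0/W_r|$ to be
exponentially small, see Eq.~\eqref{Wr}. Since $W_0$ is fixed, this means small
$g\xi$ or large prefactors. Finally, if $\xi$ lies inside the cone of allowed
moduli, the $Z_r$ are positive only on part of that cone, which restricts their
microscopic origin. Whether a given compactification supplies the required
gauging and exponentials is an open question. For any candidate,
Eqs.~\eqref{stat} and \eqref{stab} test for a vacuum using only $K$, $H$ and
$\xi$.

\begin{thebibliography}{99}
\bibitem{Perlmutter} S.~Perlmutter et al., arXiv:astro-ph/9812133.
\bibitem{KKLT} S.~Kachru, R.~Kallosh, A.~Linde and S.~P.~Trivedi,
arXiv:hep-th/0301240.
\bibitem{BKQ} C.~P.~Burgess, R.~Kallosh and F.~Quevedo, arXiv:hep-th/0309187.
\bibitem{Choi} K.~Choi, A.~Falkowski, H.~P.~Nilles and M.~Olechowski,
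arXiv:hep-th/0503216; K.~Choi and K.~S.~Jeong, arXiv:hep-th/0605108.
\bibitem{matter} E.~Dudas and S.~K.~Vempati, arXiv:hep-th/0506172;
A.~Achucarro, B.~de Carlos, J.~A.~Casas and L.~Doplicher, arXiv:hep-th/0601190.
\bibitem{Rsym} G.~Villadoro and F.~Zwirner, arXiv:hep-th/0508167;
I.~Antoniadis and R.~Knoops, arXiv:1403.1534.
\bibitem{PW} S.~L.~Parameswaran and A.~Westphal, arXiv:hep-th/0602253.
\bibitem{Tbrane} M.~Cicoli, F.~Quevedo and R.~Valandro, arXiv:1512.04558. For a
recent critical assessment see D.~Junghans, arXiv:2609.35985.
\bibitem{Covi} L.~Covi, M.~Gomez-Reino, C.~Gross, J.~Louis, G.~A.~Palma and
C.~A.~Scrucca, arXiv:0804.1073.
\bibitem{GRS} M.~Gomez-Reino and C.~A.~Scrucca, arXiv:0706.2785.
\bibitem{DZ} G.~Dall'Agata and F.~Zwirner, arXiv:1308.5685.
\bibitem{BDRS1} W.~Buchmuller, M.~Dierigl, F.~Ruehle and J.~Schweizer,
``de Sitter vacua from an anomalous gauge symmetry,'' arXiv:1603.00654.
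\bibitem{BDRS2} W.~Buchmuller, M.~Dierigl, F.~Ruehle and J.~Schweizer,
``de Sitter vacua and supersymmetry breaking in six-dimensional flux
compactifications,'' arXiv:1606.05653.
\bibitem{KL} K.~Konishi, Phys.\ Lett.\ B {\bf 135} (1984) 439;
V.~Kaplunovsky and J.~Louis, arXiv:hep-th/9402005.
\bibitem{DSW} M.~Dine, N.~Seiberg and E.~Witten, Nucl.\ Phys.\ B {\bf 289}
(1987) 589.
\bibitem{AHK} H.~Abe, T.~Higaki and T.~Kobayashi, arXiv:hep-th/0511160.
\end{thebibliography}

\end{document}
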